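\documentclass[reqno,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title{Young tableaux with periodic walls:\\
Log-concavity and a short proof of differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banderier and Wallner conjectured that the exponential generating functions of two families of Young tableaux with periodic walls, called Z2 and Z3, are D-algebraic but not D-finite. Liu, Liu, and Xin recently showed that both series are differentially transcendental. They found the limit of the coefficient ratios by means of a Poisson switching process, and then applied a coefficient criterion. In this paper, we give a shorter proof of their theorem. The ratio limit is obtained for both families at once from a log-concavity property of iterated integrals. The criterion is derived from a single estimate for a binary convolution.
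\end{abstract}

\noindent
{\small\emph{2020 Mathematics subject classification}: Primary 05A15; Secondary 05A16, 05A20, 06A07.}

\noindent
{\small\emph{Keywords}: Young tableaux with walls; Differentially transcendental; D-finite; Log-concavity; Linear extensions.}

\section{Introduction}

Young tableaux with walls go back to Banderier, Marchal, and Wallner~\cite{BMW18}. We start by recalling what they are. Take a Young diagram with $m$ cells, and mark some of its edges as \emph{walls}. A \emph{Young tableau with walls} places the labels $1,\ldots,m$ bijectively in the cells, so that the label increases whenever one moves right or up across an edge that is not a wall. Such tableaux also occur in the enumeration of tree-child networks; see Lin et al.~\cite{LinEtAl26}.

Banderier and Wallner~\cite{BW21} examined the wall patterns obtained by repeating a $2\times2$ block $n$ times horizontally. Up to symmetry there are $32$ models, and they found counting formulas for all but two. The exceptions, Z2 and Z3, are drawn in Figure~\ref{fig:walls}.

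\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8,wall/.style={line width=2pt,red}]
\draw (0,0) grid (6,2);
\foreach \i in {0,2,4} {\draw[wall] (\i,1)--(\i+1,1);}
\foreach \i in {2,4} {\draw[wall] (\i,1)--(\i,2);}
\node at (3,-0.5) {Z2};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.8,wall/.style={line width=2pt,red}]
\draw (0,0) grid (6,2);
\foreach \i in {1,3,5} {\draw[wall] (\i,2)--(\i,1)--(\i+1,1);}
\node at (3,-0.5) {Z3};
\end{tikzpicture}
\caption{The two models for $n=3$, with the interior walls in red.}
\label{fig:walls}
\end{figure}

Denote by $a_n$ and $b_n$ the numbers of tableaux with $n$ blocks in the models Z2 and Z3, where $a_0=b_0=1$. We consider the four series
\[
 A(z)=\sum_{n\geq0}\frac{a_n}{(4n)!}z^n,\quad
 B(z)=\sum_{n\geq0}\frac{b_n}{(4n)!}z^n,\quad
 F_2(t)=\sum_{n\geq0}\frac{a_n}{n!}t^n,\quad
 F_3(t)=\sum_{n\geq0}\frac{b_n}{n!}t^n.
\]
A formal series $f\in\C[[t]]$ is \emph{D-algebraic} if $f,f',f'',\ldots$ are algebraically dependent over $\C(t)$, and \emph{differentially transcendental} otherwise. It is \emph{D-finite} if these derivatives are linearly dependent over $\C(t)$. This last condition holds exactly when the coefficients of $f$ are \emph{P-recursive}, that is, when they satisfy a nontrivial linear recurrence with polynomial coefficients~\cite[Theorem~1.5]{Stanley80}.

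We quote the conjecture of~\cite{BW21} in the form given in~\cite{LLX26}.

\begin{conjecture}[Banderier and Wallner]\label{conj:BW}
Each of $F_2$ and $F_3$ is D-algebraic without being D-finite.
\end{conjecture}

Liu, Liu, and Xin~\cite[Theorems~1.2 and~1.3]{LLX26} established the next two theorems. The second is their main result, and it refutes Conjecture~\ref{conj:BW}.

\begin{theorem}[Liu, Liu, and Xin]\label{thm:AB}
The series $A$ and $B$ are not D-finite, and the sequences $(a_n)$ and $(b_n)$ are not P-recursive. For $s_n=a_n$ and for $s_n=b_n$, we have
\[
 \lim_{n\to\infty}\left(\frac{(2n)!}{(4n)!}s_n\right)^{1/n}=\frac{\pi^2}{32},
\]
so $\sum_n\frac{(2n)!}{(4n)!}s_nz^n$ has the transcendental radius of convergence $32/\pi^2$.
\end{theorem}

\begin{theorem}[Liu, Liu, and Xin]\label{thm:main}
Both $F_2$ and $F_3$ are differentially transcendental over $\C(t)$, and in particular not D-finite. Both have radius of convergence zero. For $s_n=a_n$ and for $s_n=b_n$, we have
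\[
 \lim_{n\to\infty}\frac{s_{n+1}}{n(n+1)s_n}
 =\lim_{n\to\infty}\left(\frac{s_n}{(n!)^2}\right)^{1/n}=2\pi^2.
\]
\end{theorem}

Our purpose is to prove these theorems more simply. The only earlier proof known to us is that of~\cite{LLX26}, and we keep its outline: write the counts as integrals, find the ratio limit, and show that D-algebraicity would force this limit to be algebraic. The two main steps are carried out differently.

\begin{enumerate}
\item In~\cite{LLX26}, the ratio limit is obtained by passing to two second-order differential equations, solving them in terms of a time-changed Poisson process, and deducing log-convexity from the resulting moment representations. We use none of these. A short induction shows that $a_n/(4n)!$ and $b_n/(4n)!$ are log-\emph{concave}, and this already turns a rough growth estimate into a ratio limit.

\item The coefficient criterion is proved in~\cite{LLX26} with decay estimates for restricted multiple convolutions, which are balanced against the degree and the order of the equation. We write the equation in terms of $t^2\,\mathrm d/\mathrm dt$ and divide the tail of the series by a power of $t$. All terms then have coefficients on one common scale, and the bound $\sum_ju_ju_{n-j}=O(u_n)$ is enough.
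\end{enumerate}

Theorem~\ref{thm:AB} needs no separate argument, since it follows from Theorem~\ref{thm:main} and the growth estimate. No result of~\cite{LLX26} is assumed. Apart from the equivalence of D-finiteness and P-recursiveness, the only theorem we quote without proof is the transcendence of $\pi$~\cite{Lindemann82}.

The paper is arranged as follows. Section~\ref{sec:posets} recalls the two posets and their integral formulas. In Section~\ref{sec:growth}, we prove the growth estimate, log-concavity, and the ratio limit. Section~\ref{sec:transcendence} contains the criterion and the proofs of Theorems~\ref{thm:AB} and~\ref{thm:main}.

\section{Two posets and their integral formulas}\label{sec:posets}

Name the cells $x_1,\ldots,x_{2n}$ along the bottom row and $y_1,\ldots,y_{2n}$ along the top row. A tableau is a linear extension of the poset generated by $x_1<\cdots<x_{2n}$ together with
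\begin{align*}
 \text{Z2:}&\qquad x_{2j}<y_{2j},\quad y_{2j-1}<y_{2j}
     &&(1\leq j\leq n),\\
 \text{Z3:}&\qquad x_1<y_1,\quad x_{2j-1}<y_{2j-1},\quad y_{2j-2}<y_{2j-1}
     &&(2\leq j\leq n).
\end{align*}
Put
\[
 \alpha_n=\frac{a_n}{(4n)!},\qquad
 \beta_n=\frac{b_n}{(4n)!},\qquad
 q(x)=\frac{1-x^2}{2},\qquad
 \Delta_m=\{0<x_1<\cdots<x_m<1\}.
\]
The following formulas are~\cite[Proposition~2.1]{LLX26}. They are an instance of the volume formula for order polytopes~\cite{Stanley86}.

\begin{proposition}\label{prop:integrals}
For $n\geq1$,
\begin{equation}\label{eq:integrals}
 \alpha_n=\int_{\Delta_{2n}}\prod_{j=1}^nq(x_{2j})\dd\mathbf x,
 \qquad
 \beta_n=\int_{\Delta_{2n}}(1-x_1)\prod_{j=2}^nq(x_{2j-1})\dd\mathbf x.
\end{equation}
\end{proposition}

\begin{proof}
Give the cells independent uniform values in $[0,1]$. All $(4n)!$ relative orders are equally likely, so $\alpha_n$ and $\beta_n$ are the probabilities that the respective relations hold. Condition on the bottom row. A pair of top cells satisfies $y<y'$ and $x<y'$ with probability $\int_x^1y'\dd y'=q(x)$, and $x_1<y_1$ has probability $1-x_1$. These events involve disjoint sets of top cells, so their probabilities multiply.
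\end{proof}

\section{The ratio limit by log-concavity}\label{sec:growth}

Throughout this section, $(\gamma_n)$ stands for either $(\alpha_n)$ or $(\beta_n)$. Set
\[
 v(x)=\sqrt{q(x)},\qquad L=\int_0^1v(x)\dd x=\frac{\pi}{4\sqrt2}.
\]

\subsection{A growth estimate}

The comparison with products of $v$, and the last two inequalities below, come from~\cite[Section~3]{LLX26}. For the first inequality we add one variable, where~\cite{LLX26} truncates the interval.

\begin{lemma}\label{lem:growth}
For $n\geq1$,
\[
 \frac{L^{2n+1}}{(2n+1)!}\leq\alpha_n\leq\beta_n\leq\frac{L^{2n-2}}{(2n-2)!}.
\]
In particular,
\begin{equation}\label{eq:growth}
 \gamma_n=\frac{L^{2n}}{(2n)!}\,\ee^{O(\log n)}\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
The function $v$ is decreasing, $v\leq1$, and $q(x)\leq1-x\leq1$. Hence on $\Delta_{2n+1}$,
\[
 \prod_{k=1}^{2n+1}v(x_k)
 \leq\prod_{j=1}^nq(x_{2j})
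 \leq(1-x_1)\prod_{j=2}^nq(x_{2j-1})
 \leq\prod_{k=2}^{2n-1}v(x_k).
\]
By symmetry, $\int_{\Delta_m}v(x_1)\cdots v(x_m)\dd\mathbf x=L^m/m!$. Integrate the first inequality over $\Delta_{2n+1}$ and the other two over $\Delta_{2n}$. In the upper bounds, a variable that is absent from the integrand ranges over an interval of length at most $1$, and so it can be dropped.
\end{proof}

\subsection{Log-concavity}

The next proof iterates a classical fact: the running weighted mean of a nondecreasing function is nondecreasing. This is the monotone form of l'H\^opital's rule; see, for example, \cite{EP17}.

\begin{lemma}\label{lem:concave}
The ratio $\gamma_{n+1}/\gamma_n$ is nonincreasing in $n$.
\end{lemma}

\begin{proof}
Let $(w_1,w_2,\ldots)$ be $(1,q,1,q,1,\ldots)$ for Z2 and $(1-x,1,q,1,q,\ldots)$ for Z3. In both cases $w_{k+2}=\theta_kw_k$, where $\theta_k$ is nondecreasing and $0<\theta_k\leq1$. Indeed, $\theta_k=1$ except that $\theta_1=(1+x)/2$ for Z3. For $0<x\leq1$, define
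\[
 \varphi_0(x)=1,\qquad
 \varphi_k(x)=\int_0^xw_k\varphi_{k-1}\dd u>0,\qquad
 \rho_k(x)=\frac{\varphi_{k+2}(x)}{\varphi_k(x)}.
\]
By \eqref{eq:integrals}, $\gamma_n=\varphi_{2n}(1)$. For $k\geq1$, we have
\[
 \rho_k(x)=
 \frac{\int_0^x(\theta_k\rho_{k-1})\,w_k\varphi_{k-1}\dd u}
      {\int_0^xw_k\varphi_{k-1}\dd u}.
\]
Thus $\rho_k(x)$ is the mean of $\theta_k\rho_{k-1}$ over $(0,x)$, for a positive weight that does not depend on $x$.

Suppose that $\rho_{k-1}$ is nondecreasing. Then so is $\theta_k\rho_{k-1}$. Its mean over $(0,x)$ is therefore at most its value at $x$, and extending the interval to the right cannot lower the mean. Hence $\rho_k\leq\rho_{k-1}$, and $\rho_k$ is nondecreasing. Since $\rho_0=\varphi_2$ is increasing, induction gives $\rho_0\geq\rho_1\geq\rho_2\geq\cdots$. Finally, $\gamma_{n+1}/\gamma_n=\rho_{2n}(1)$.
\end{proof}

As in the usual Tauberian argument for monotone sequences, we now trap a single ratio between two averages of neighboring ratios.

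\begin{proposition}\label{prop:ratio}
For $s_n=a_n$ and for $s_n=b_n$, we have $s_{n+1}/s_n\sim2\pi^2n^2$.
\end{proposition}

\begin{proof}
Let $h=\lfloor\sqrt n\rfloor$. By Lemma~\ref{lem:concave},
\[
 \left(\frac{\gamma_{n+h}}{\gamma_n}\right)^{1/h}
 \leq\frac{\gamma_{n+1}}{\gamma_n}
 \leq\left(\frac{\gamma_n}{\gamma_{n-h}}\right)^{1/h}.
\]
For $m=n$ and for $m=n-h$, estimate \eqref{eq:growth} gives
\[
 \left(\frac{\gamma_{m+h}}{\gamma_m}\right)^{1/h}
 =\frac{L^2\,\ee^{O(\log n)/h}}{\bigl((2m+1)(2m+2)\cdots(2m+2h)\bigr)^{1/h}}
 \sim\frac{L^2}{4n^2},
\]
because each of the $2h$ factors lies between $2n-2h$ and $2n+2h$. Hence $\gamma_{n+1}/\gamma_n\sim L^2/(4n^2)$. Since $s_n=(4n)!\,\gamma_n$, we obtain
\[
 \frac{s_{n+1}}{s_n}\sim(4n)^4\,\frac{L^2}{4n^2}=64L^2n^2=2\pi^2n^2.\qedhere
\]
\end{proof}

\section{Differential transcendence}\label{sec:transcendence}

\subsection{A short proof of the coefficient criterion}

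Convolution bounds for rapidly growing sequences are at the heart of the work of Bender~\cite{Bender75} and Borinsky~\cite{Borinsky18}. The following one is the simplest case of~\cite[Lemma~4.1]{LLX26}. We prove it by adapting Borinsky's treatment of sums of gamma functions, in which the two end terms are removed and every other term is bounded by the first remaining one.

\begin{lemma}\label{lem:convolution}
Let $u_0,u_1,\ldots$ be positive numbers with $u_{n+1}/u_n\sim Kn$, where $0<K<\infty$. Then $\sum_{j=0}^nu_ju_{n-j}=O(u_n)$. Consequently, the series whose coefficients are $O(u_n)$ form a subring of $\Q[[t]]$ containing $\Q[t]$.
\end{lemma}

\begin{proof}
Write $r_k=u_{k+1}/u_k$. Since $r_k\sim Kk$, there is a $k_0$ such that $r_i\leq r_k$ whenever $k\geq k_0$ and $i\leq k/2$. For $n\geq2k_0$ and $1\leq j\leq n/2$, it follows that
\[
 \frac{u_ju_{n-j}}{u_1u_{n-1}}=\prod_{i=1}^{j-1}\frac{r_i}{r_{i+n-j-1}}\leq1,
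\]
as the index $i+n-j-1$ is at least $2i$ and at least $n/2$. By symmetry, the whole sum is at most $2u_0u_n+nu_1u_{n-1}=O(u_n)$.
\end{proof}

The statement of the criterion is~\cite[Theorem~4.2]{LLX26}. We also take from there the idea of linearizing an equation of least degree around a truncation of the series, which is related to the asymptotic derivation of~\cite{Borinsky18}. Factoring a power of $t$ out of the tail is familiar from proofs of Maillet's theorem; see~\cite{Malgrange89}.

\begin{theorem}[Liu, Liu, and Xin]\label{thm:criterion}
Suppose that $f=\sum_{n\geq0}c_nt^n\in\Q[[t]]$ is D-algebraic, that $c_n>0$ for large $n$, and that $c_{n+1}/c_n\sim Kn$ with $0<K<\infty$. Then $K$ is algebraic.
\end{theorem}

\begin{proof}
Put $f_i=(t^2\,\mathrm d/\mathrm dt)^if$. For each fixed $i\geq0$,
\begin{equation}\label{eq:scale}
 [t^n]f_i=(n-1)(n-2)\cdots(n-i)\,c_{n-i}\sim K^{-i}c_n.
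\end{equation}

The series $f_0,f_1,\ldots$ are obtained from $f,f',\ldots$ by an invertible triangular linear change over $\C(t)$. Hence $P(t,f_0,\ldots,f_r)=0$ for some nonzero $P\in\C[t,Y_0,\ldots,Y_r]$. We may assume that $P$ has rational coefficients: since the $f_i$ lie in $\Q[[t]]$, the relation survives when we apply to the coefficients of $P$ a $\Q$-linear map $\C\to\Q$ that does not kill all of them. Choose such a $P$ of least total degree in the $Y_i$, and write $P_i=\partial P/\partial Y_i$. Some $P_i$ is a nonzero polynomial, so by minimality the series $P_i(t,f_0,\ldots,f_r)$ are not all zero. If $\nu$ is the least of their orders, then
\begin{equation}\label{eq:leading}
 P_i(t,f_0,\ldots,f_r)\equiv h_it^\nu\pmod{t^{\nu+1}},
\end{equation}
where $h_0,\ldots,h_r$ are rational and not all zero.

Fix $N>\nu$ such that $u_n:=c_{n+N}$ is positive for all $n\geq0$. Write
\[
 f_i=p_i+t^Ng_i,\qquad p_i\in\Q[t],\quad\deg p_i<N,\quad g_i\in\Q[[t]].
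\]
By \eqref{eq:scale}, $[t^n]g_i\sim K^{-i}u_n$. Lemma~\ref{lem:convolution} thus shows that every element of the ring $R=\Q[t,g_0,\ldots,g_r]$ has coefficients $O(u_n)$.

Let $p=(p_0,\ldots,p_r)$. Taylor's formula for the polynomial $P$ gives
\[
 0=P(t,p)+t^N\sum_{i=0}^rP_i(t,p)\,g_i+t^{2N}G_0,\qquad G_0\in R.
\]
Since $N>\nu$, the polynomials $P_i(t,p)$ also satisfy \eqref{eq:leading}, and $2N>N+\nu$. Therefore
\[
 0=P(t,p)+t^{N+\nu}\Bigl(\sum_{i=0}^rh_ig_i+tG\Bigr),\qquad G\in R.
\]
Extract the coefficient of $t^{n+N+\nu}$ for large $n$. The polynomial $P(t,p)$ contributes nothing, and $tG$ contributes $O(u_{n-1})=o(u_n)$. Dividing by $u_n$ and letting $n\to\infty$, we arrive at
\[
 \sum_{i=0}^rh_iK^{-i}=0.
\]
This is a nontrivial polynomial equation over $\Q$ for $1/K$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:AB} and~\ref{thm:main}}

Let $(s_n)$ be either $(a_n)$ or $(b_n)$.

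\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first limit is Proposition~\ref{prop:ratio}. By the same proposition, the consecutive ratios of $s_n/(n!)^2$ tend to $2\pi^2$, and hence so do its $n$-th roots. The positive rational numbers $c_n=s_n/n!$ satisfy $c_{n+1}/c_n\sim2\pi^2n$. Thus $\sum_nc_nt^n$ has radius of convergence zero. Because $2\pi^2$ is transcendental, Theorem~\ref{thm:criterion} shows that this series is not D-algebraic. In particular, it is not D-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
By \eqref{eq:growth}, the limit equals $L^2=\pi^2/32$, which also gives the radius. Multiplying a sequence by $n!$, by $(4n)!$, or by their reciprocals preserves P-recursiveness, since the consecutive ratios of these factors are rational functions of $n$. By Theorem~\ref{thm:main}, $s_n/n!$ is not P-recursive. Hence neither is $s_n$ nor $s_n/(4n)!$, and so $A$ and $B$ are not D-finite.
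\end{proof}

\end{document}
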